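\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\MT}{\mathcal M_{\mathrm T}}
\newcommand{\ST}{S_{\mathrm T}}
\newcommand{\dT}{d_{\mathrm T}}
\newcommand{\defT}{\delta_{\mathrm T}}
\newcommand{\D}{\mathsf D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spanop}{span}

\begin{document}

\title[A short proof of stability for the Sobolev trace inequality]
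{A Short Proof of Sharp Gradient Stability\\ for the Sobolev Trace Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<n$. Ma, Zhang and Zhou proved that the deficit in the sharp Sobolev
trace inequality on the half-space bounds the gradient distance to the
extremals, raised to the optimal power $\max\{2,p\}$. We give a short proof of
their theorem. The nondegeneracy of the trace bubble follows from one divergence
identity, without separation of variables or spectral theory. The passage from
the linearized problem to the nonlinear one follows from one
higher-integrability estimate for the trace, which holds for all $p$.
\end{abstract}

\maketitle

\section{Introduction}

Once the extremals of a sharp inequality are known, one can ask how well the
deficit of a function measures its distance from them. For the Sobolev trace
inequality with general exponent $p$, the optimal answer was recently found by
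Ma, Zhang and Zhou \cite{MZZ}. Their proof rests on a long spectral analysis and
on a delicate compactness lemma. In this paper we replace each of these by a
direct argument of about one page.

\subsection{The whole-space inequality and its stability}

The extremals of the Sobolev inequality on $\R^n$ go back to Aubin \cite{Aubin}
and Talenti \cite{Talenti}. For $p=2$, Bianchi and Egnell \cite{BE} answered a
question of Brezis and Lieb \cite{BL} by bounding the deficit from below by the
squared gradient distance to the extremals. Their method has two parts:
concentration--compactness brings the function close to an extremal, and there
the second variation is coercive in the directions transverse to the extremals.

For $p\neq2$, estimates with non-optimal exponents were obtained in
\cite{CFMP,FN,Neumayer}. Figalli and Zhang \cite{FZ} reached the optimal
exponent $\max\{2,p\}$ by extending the Bianchi--Egnell method to an energy
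that is quadratic for small perturbations and of order $p$ for large ones.
Effective constants with the optimal dependence on $n$ are due to Dolbeault,
Esteban, Figalli, Frank and Loss \cite{DEFFL} for $p=2$, and to Zhou and Zou
\cite{ZhouZou} for all $p$.

\subsection{The trace inequality and earlier results}

Let $n\ge2$, $1<p<n$ and $q:=p_*=\frac{(n-1)p}{n-p}$. Let
$\dot W^{1,p}(\R^n_+)$ be the completion of $C_c^\infty(\overline{\R^n_+})$ in
the norm $\|\nabla u\|_p$. Throughout, $\|\nabla u\|_p$ is a norm on the
half-space and $\|u\|_q$ is the norm of the trace on its boundary. The sharp
trace inequality is
\begin{equation}\label{eq:trace}
 \ST\|u\|_q\le\|\nabla u\|_p,\qquad u\in\dot W^{1,p}(\R^n_+).
\end{equation}
A nonzero $u$ gives equality if and only if it belongs to the family of
\emph{bubbles}
\[
 \MT:=\{aU_{\lambda,\xi}:a\neq0,\ \lambda>0,\ \xi\in\R^{n-1}\},\qquad
 U_{\lambda,\xi}(y,t):=
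 \Big(\frac{\lambda^{2/p}}{|y-\xi|^2+(t+\lambda)^2}\Big)^{\frac{n-p}{2(p-1)}}.
\]
This is due to Escobar \cite{Escobar} and Beckner \cite{Beckner} for $p=2$. For
general $p$ the sharp inequality is due to Nazaret \cite{Nazaret}, and the
equality cases were completed by Maggi and Neumayer \cite{MN}. For $u$ with
nonzero trace, put
\[
 \defT(u):=\frac{\|\nabla u\|_p}{\|u\|_q}-\ST,\qquad
 \dT(u):=\inf_{v\in\MT}\frac{\|\nabla(u-v)\|_p}{\|\nabla u\|_p}.
\]
Stability for $p=2$ was proved by Ho \cite{Ho}; see \cite{ZZZ} for fractional
trace inequalities. The general case is the following theorem, which is stated
in \cite{MZZ} for $n\ge3$.

\begin{theorem}[Ma--Zhang--Zhou]\label{thm:main}
Let $n\ge2$ and $1<p<n$. There is $c=c(n,p)>0$ such that
\begin{equation}\label{eq:main}
 \defT(u)\ge c\,\dT(u)^{\max\{2,p\}}
\end{equation}
for all $u\in\dot W^{1,p}(\R^n_+)$ with nonzero trace. No smaller exponent is
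possible.
\end{theorem}

Below, $c$ and $C$ are positive constants that depend only on $n$ and $p$ and
may change from line to line.

\begin{remark}[Optimality of the exponent]\label{rem:sharp}
In \cite{FZ,MZZ} the two obstructions come from two different examples. One
family of interior perturbations gives both. Fix
$0\not\equiv\varphi\in C_c^\infty(B_1)$ and $U=U_{1,0}$. For small $\tau>0$ and
$0<\rho\le1$, let
\[
 h(x):=\tau\rho\,\varphi\big((x-2e_n)/\rho\big),\qquad u:=U+h .
\]
On $B:=B_\rho(2e_n)$ we have $c\le|\nabla U|\le C$ and
$|\nabla h|\le\frac12|\nabla U|$. Write $a(X):=|X|^{p-2}X$. Every $v\in\MT$ is a
multiple of a fundamental solution of the $p$-Laplacian with pole outside the
half-space, so $\int a(\nabla v)\cdot\nabla h=0$. Taylor's formula therefore
gives $\|\nabla u\|_p^p-\|\nabla U\|_p^p\le C\tau^2\rho^n$. Since $u$ and $U$
have the same trace, $\defT(u)\le C\tau^2\rho^n$.

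Now let $v\in\MT$ and $\sigma:=\rho^{-n/p}\|\nabla(u-v)\|_p$. We have
$|a(X+Y)-a(X)|\le C(|Y|+|Y|^p)$ whenever $c\le|X|\le C$. Hence
\[
 c\tau^2\rho^n\le\int_B\big(a(\nabla u)-a(\nabla U)\big)\cdot\nabla h
 =\int_B\big(a(\nabla u)-a(\nabla v)\big)\cdot\nabla h
 \le C\tau\rho^n(\sigma+\sigma^p).
\]
Thus $\sigma\ge c\tau$, and $\dT(u)\ge c\tau\rho^{n/p}$. If \eqref{eq:main}
holds with exponent $\beta$, then $\tau\to0$ forces $\beta\ge2$, and $\rho\to0$
forces $\beta\ge p$.
\end{remark}

\subsection{Main difficulties and new ideas}

We keep the general scheme of \cite{BE,FZ,MZZ}. As in \cite{MZZ}, we work with
exact Taylor remainders, and as in \cite{FZ}, we argue by contradiction after
normalizing the perturbation by its nonlinear energy. The scheme meets two
difficulties.

\smallskip
\noindent\textbf{The first difficulty: compactness.}
One has to pass to the limit in the boundary term. In \cite{MZZ} this takes a
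compact weighted embedding, proved by a dyadic argument, and a nonlinear
compactness lemma modelled on \cite[Lemma~3.4]{FZ}. That lemma applies a Hardy
inequality to a power of the perturbation, and it needs tail estimates and a
truncation. The ranges $q\le2$, $p<2<q$ and $p\ge2$ are then treated separately.

We also use a power of the perturbation, but we insert it into the
\emph{critical} trace inequality with exponent $\min\{2,p\}$. This bounds the
main part of the boundary integrand in $L^\kappa$, with $\kappa>1$, for a finite
measure (Lemma~\ref{lem:trace}). Vitali's theorem then gives the limit, for all
$p$ at once.

\smallskip
\noindent\textbf{The second difficulty: nondegeneracy.}
The half-space is not invariant under rotations about the pole of the bubble, so
the linearized equation does not reduce to ordinary differential equations. In
\cite{MZZ} its kernel is found through a conformal map, spherical harmonics, a
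Pohozaev identity and a singular Sturm--Liouville problem. The later work
\cite{YuZhou} on critical points relies on this analysis.

We instead attach to each element of the kernel a vector field $Y$ tangent to the
boundary, and one integration by parts shows that $Y$ is affine
(Lemma~\ref{lem:identity}). The identity behind this is the linearization of the
identity of Serrin and Zou \cite{SZ}, which is in the tradition of Obata
\cite{Obata}. The nonlinear identity was used to classify solutions in
\cite{CFR} and, for the trace problem, in \cite{Zhou}. It was used in \cite{CG}
to prove a non-sharp stability estimate for critical points. Our observation is
that its linearization gives the nondegeneracy directly.

\smallskip
Two smaller devices come from earlier work. We select the nearby bubble by
maximizing a linear pairing, as in \cite{DEFFL,ZhouZou}; this is a form of
\cite[Lemma~4.1]{FZ}. We also measure $u-U$ relative to $U$ and its gradient
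relative to $|\nabla U|$, as in \cite{ZhouZou}.

\subsection{Outline of the proof}

Section~\ref{sec:setting} expands the deficit, states the nondegeneracy theorem
and proves the higher-integrability estimate. Section~\ref{sec:nondeg} proves
nondegeneracy. Section~\ref{sec:gap} combines these into a local stability
estimate, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

Apart from textbook facts on Sobolev spaces and linear elliptic regularity, we
quote two results, both also quoted in \cite{MZZ}: inequality \eqref{eq:trace}
with its equality cases, and Lions' compactness theorem
(Theorem~\ref{thm:lions}). No result of \cite{MZZ} or \cite{FZ} is used. As in
those papers, the constant in \eqref{eq:main} is not explicit.

\section{The weighted spaces and a nonlinear trace inequality}\label{sec:setting}

\subsection{Basic setting}

We translate the half-space so that the pole of $U_{1,0}$ is the origin. From
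now on
\[
 H:=\{x_n>1\},\qquad \Gamma:=\partial H,\qquad r:=|x|\ge1,\qquad\theta:=x/r,
\]
\[
 \alpha:=\frac{n-p}{p-1},\qquad s:=\min\{2,p\},\qquad m:=\max\{2,p\}.
\]
The exponents satisfy
\begin{equation}\label{eq:exponents}
 \alpha(q-p)=p,\qquad\alpha(q-1)=n,\qquad(n+\alpha)(p-1)=(n-1)p .
\end{equation}
The bubbles are the nonzero multiples of $U_z:=(1-z_n)^{\alpha/p}|x-z|^{-\alpha}$,
where $z_n<1$. We write $U:=U_0=r^{-\alpha}$. One weight serves for both the
interior and the boundary:
\[
 w:=r^{-n-\alpha}=U^q=\alpha^{-p}|\nabla U|^p .
\]
It is integrable on $H$ and on $\Gamma$, and we put $\mu:=\int_\Gamma w$. The
tangent space $T_U\MT$ is spanned by $U$ and the functions
\[
 \partial_{z_i}U_z\big|_{z=0}=\alpha U\zeta_i,\qquad
 \zeta_i:=\frac{x_i}{r^2}-\frac{\delta_{in}}p,\qquad1\le i\le n .
\]
The $\zeta_i$ are bounded. The orthogonality conditions for a perturbation $Ug$
are
\begin{equation}\label{eq:orth}
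 \int_\Gamma wg=0,\qquad\int_\Gamma wg\zeta_i=0\quad(1\le i\le n).
\end{equation}

Let $\cW:=\{g:Ug\in\dot W^{1,p}(H)\}$, with norm $\|\nabla(Ug)\|_p$. It contains
the constants, and $C_c^\infty(\overline H)$ is dense in it. Define
\[
 \D g:=-\frac{\nabla(Ug)}{|\nabla U|}=g\theta-\frac r\alpha\nabla g .
\]
Then $\D1=\theta$, $\|\nabla(Ug)\|_p^p=\alpha^p\int_Hw|\D g|^p$ and
$\|Ug\|_q^q=\int_\Gamma w|g|^q$.

Since $\divg(wx)=-\alpha w$, and $x_n=1$ on $\Gamma$, the divergence theorem
gives
\begin{equation}\label{eq:ibp}
 \int_Hw\,(\alpha F-x\cdot\nabla F)=\int_\Gamma wF
\end{equation}
for Lipschitz $F$ with compact support in $\overline H$. By density,
$\alpha\int_Hw\,\theta\cdot\D g=\int_\Gamma wg$ for all $g\in\cW$. The choice
$g=1$ gives $\|\nabla U\|_p^p=\alpha^{p-1}\mu$, and so
$\ST^p=\alpha^{p-1}\mu^{1-p/q}$.

\subsection{The deficit and its second variation}

For $X\in\R^n$ and $t\in\R$, define the remainders
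\[
 G(X):=|\theta+X|^p-1-p\,\theta\cdot X,\qquad B(t):=|1+t|^q-1-qt .
\]
We suppress the dependence of $G$ on $\theta$. The function $G$ is $C^1$ and
strictly convex. It is smooth near $0$, where its Hessian is $pA$ with
\[
 A:=I+(p-2)\,\theta\otimes\theta .
\]
The symmetric matrix $A$ has eigenvalues $1$ and $p-1$, and $Ax=(p-1)x$.

Let $u=U(1+g)$ with $g\in\cW$ and $\int_\Gamma wg=0$. The first-order terms
vanish, so
\begin{equation}\label{eq:expand}
 \|\nabla u\|_p^p=\|\nabla U\|_p^p+\alpha^p\int_HwG(\D g),\qquad
 \|u\|_q^q=\mu+\int_\Gamma wB(g).
\end{equation}
Hence the nonnegative quantity
$\cF[g]:=\alpha^{-p}\big(\|\nabla u\|_p^p-\ST^p\|u\|_q^p\big)$ satisfies
\begin{align}
 \cF[g]&=\int_HwG(\D g)
 -\frac\mu\alpha\Big[\Big(1+\frac1\mu\int_\Gamma wB(g)\Big)^{p/q}-1\Big]
 \label{eq:exact}\\
 &\ge\int_HwG(\D g)-\frac p{q\alpha}\int_\Gamma wB(g),\label{eq:lower}
\end{align}
where the second line follows from concavity.

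The second variation lives on the space
\[
 \cX:=\Big\{f\in W^{1,2}_{\mathrm{loc}}(\overline H):
 \|f\|_{\cX}^2:=\int_Hw\,(f^2+r^2|\nabla f|^2)<\infty\Big\},
\]
which contains the constants. Fix smooth cutoffs $\chi_R$ equal to $1$ on $B_R$,
supported in $B_{2R}$, with $|\nabla\chi_R|\le C/r$. Cutting off and mollifying
shows that $C_c^\infty(\overline H)$ is dense in $\cX$. Then \eqref{eq:ibp} with
$F=f^2$ gives $\int_\Gamma wf^2\le C\|f\|_\cX^2$. Therefore
\[
 \cQ[f,\psi]:=\int_Hw\,A\D f\cdot\D\psi-\frac{q-1}\alpha\int_\Gamma wf\psi
\]
is a continuous symmetric form on $\cX$. We write $\cQ[f]:=\cQ[f,f]$.

\begin{theorem}[Spectral nondegeneracy]\label{thm:nondeg}
Let $f\in\cX$ and $\int_\Gamma wf=0$. Then $\cQ[f]\ge0$, and $\cQ[f]=0$ only if
$f\in\spanop\{\zeta_1,\dots,\zeta_n\}$.
\end{theorem}

We prove this in Section~\ref{sec:nondeg}.

\subsection{Higher integrability of the trace}

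For a number or a vector $t$, and for $g\in\cW$, put
\[
 \Phi(t):=|t|^2(1+|t|)^{p-2},\qquad E[g]:=\int_Hw\,\Phi(\D g).
\]
The quotient $G/\Phi$ is continuous and positive away from $0$. It stays between
two positive constants near $0$ and tends to $1$ at infinity. So
\begin{equation}\label{eq:GPhi}
 c\,\Phi(X)\le G(X)\le C\,\Phi(X).
\end{equation}
Differentiation gives $s\Phi(t)\le t\Phi'(t)\le m\Phi(t)$ for $t\in\R$. Thus, on
$(0,\infty)$, the function $\Phi(t)/t^s$ is nondecreasing and $\Phi(t)/t^m$ is
nonincreasing. Considering $b\le a$ and $b>a$ separately, we get
\begin{equation}\label{eq:young}
 \Phi(a)\,(b/a)^\sigma\le\Phi(a)+\Phi(b)
 \qquad(a>0,\ b\ge0,\ 1\le\sigma\le s).
\end{equation}
Since $\Phi(\eps)\ge\eps^2/2$ for $0<\eps\le1$, a special case is
\begin{equation}\label{eq:rescale}
 (b/\eps)^s\le1+2\eps^{-2}\Phi(b)\qquad(b\ge0,\ 0<\eps\le1).
\end{equation}

\begin{lemma}[Nonlinear trace inequality]\label{lem:trace}
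Let $\kappa:=\frac{n-1}{n-s}>1$. Every $g\in\cW$ satisfies
\begin{align}
 \int_Hw\,\Phi(g)&\le C\,E[g],\label{eq:hardy}\\
 \int_\Gamma w\,\Phi(g)^\kappa&\le C\,E[g]^\kappa,\label{eq:higher}\\
 \int_{\Gamma\cap\{|g|>1\}}w\,|g|^q&\le C\,E[g]^{q/p}.\label{eq:large}
\end{align}
Moreover,
\begin{equation}\label{eq:distance}
 \|\nabla(Ug)\|_p^m\le C\,E[g]\qquad\text{if }E[g]\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Phi(t)\le C(1+|t|^p)$ and $w$ is integrable, $E$ is continuous on $\cW$.
By Fatou's lemma, it suffices to prove \eqref{eq:hardy} and \eqref{eq:higher}
for $g\in C_c^\infty(\overline H)$.

\smallskip
\noindent\emph{Proof of \eqref{eq:hardy}.}
Apply \eqref{eq:ibp} to $F=\Phi(g)\ge0$, and use
$x\cdot\nabla g=\alpha(g-\theta\cdot\D g)$. This gives
\[
 (s-1)\int_Hw\,\Phi(g)\le\int_Hw\,\big(g\Phi'(g)-\Phi(g)\big)
 \le\int_Hw\,|\Phi'(g)|\,|\D g| .
\]
For $0<\tau\le1$, inequality \eqref{eq:young} with $a=|g|$, $b=|\D g|/\tau$ and
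$\sigma=1$ gives
\[
 |\Phi'(g)|\,|\D g|\le m\tau\,\Phi(g)+m\tau^{1-m}\,\Phi(\D g).
\]
Choose $\tau=(s-1)/(2m)$ and absorb the first term.

\smallskip
\noindent\emph{Proof of \eqref{eq:higher}.}
The function $v:=r\,(w\Phi(g))^{1/s}$ has compact support, and it is Lipschitz
because $s\le2$. Its gradient vanishes almost everywhere on $\{g=0\}$.
Elsewhere,
\[
 |\nabla v|\le Cv\Big(\frac1r+\frac{|\nabla g|}{|g|}\Big)
 \le C\,\frac vr\Big(1+\frac{|\D g|}{|g|}\Big).
\]
So \eqref{eq:young} with $\sigma=s$ gives
$|\nabla v|^s\le Cw\,(\Phi(g)+\Phi(\D g))$. Now use the trace inequality
\eqref{eq:trace} with $s$ in place of $p$, whose critical exponent is $s\kappa$.
Together with \eqref{eq:hardy}, it yields
\[
 \int_\Gamma v^{s\kappa}\le C\Big(\int_H|\nabla v|^s\Big)^\kappa\le C\,E[g]^\kappa .
\]
By \eqref{eq:exponents}, $(n+\alpha)(\kappa-1)=\kappa p\,\frac{s-1}{p-1}$. Hence
\[
 v^{s\kappa}=r^{\kappa(p-s)/(p-1)}\,w\,\Phi(g)^\kappa\ge w\,\Phi(g)^\kappa .
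\]

\smallskip
\noindent\emph{Proof of \eqref{eq:large} and \eqref{eq:distance}.}
If $p\ge2$, then $|t|^p\le\Phi(t)$, so $\|\nabla(Ug)\|_p^p\le\alpha^pE[g]$. This
is \eqref{eq:distance}, and \eqref{eq:large} follows from \eqref{eq:trace}. If
$p<2$, then $s=p$ and $\kappa=q/p$, so \eqref{eq:large} is contained in
\eqref{eq:higher}. In this case \eqref{eq:distance} follows by integrating
\eqref{eq:rescale} against $w$, with $b=|\D g|$ and $\eps^2=E[g]$.
\end{proof}

\section{Proof of spectral nondegeneracy}\label{sec:nondeg}

\subsection{Reduction to a weighted Steklov problem}

Let $f\in C_c^\infty(\overline H)$ with $\int_\Gamma wf=0$. Taylor expansion of
\eqref{eq:exact} gives
\[
 0\le\cF[\eps f]=\tfrac p2\,\eps^2\cQ[f]+o(\eps^2).
\]
By density, $\cQ\ge0$ on $\cX_0:=\{f\in\cX:\int_\Gamma wf=0\}$. This is the
first assertion of Theorem~\ref{thm:nondeg}.

Next, the definition of $\D$ gives
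\[
 \alpha^2A\D f\cdot\D\psi=r^2A\nabla f\cdot\nabla\psi
 +\alpha(p-1)\big(\alpha f\psi-x\cdot\nabla(f\psi)\big).
\]
By \eqref{eq:ibp}, the relation $\alpha(q-p)=p$ and density,
\begin{equation}\label{eq:ground}
 \alpha^2\cQ[f,\psi]=\int_Hwr^2A\nabla f\cdot\nabla\psi-p\int_\Gamma wf\psi
 \qquad(f,\psi\in\cX).
\end{equation}

Suppose now that $f\in\cX_0$ and $\cQ[f]=0$. Since $\cQ\ge0$ on $\cX_0$, we have
$\cQ[f,\psi]=0$ for all $\psi\in\cX_0$. By \eqref{eq:ground}, also $\cQ[f,1]=0$.
Thus $\cQ[f,\cdot\,]$ vanishes on $\cX$, which means that $f$ is a weak solution
of
\begin{equation}\label{eq:steklov}
 \divg(wr^2A\nabla f)=0\quad\text{in }H,\qquad
 r^2(A\nabla f)_n+pf=0\quad\text{on }\Gamma .
\end{equation}
This is a linear Robin problem with a flat boundary, and its coefficients are
smooth and elliptic on $\overline H$. By local regularity up to the boundary
\cite[Chapter~4]{McLean}, $f\in C^\infty(\overline H)$.

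\subsection{A divergence identity}

We use the conventions $(a\otimes b)_{ij}=a_ib_j$ and $(DY)_{ij}=\partial_jY_i$.
Write $\dot f:=x\cdot\nabla f$, and define
\[
 Y:=r^2A\nabla f+pfx=r^2\nabla f+\big((p-2)\dot f+pf\big)x,
\]
\[
 P:=f+\dot f,\qquad M:=DY-pP\,I .
\]
The boundary condition in \eqref{eq:steklov} says exactly that $Y_n=0$ on
$\Gamma$.

To motivate these definitions, let $V=u^{-p/(n-p)}$. The method of
\cite{SZ,CFR,Zhou} studies the field $|\nabla V|^{p-2}\nabla V$, which is a
multiple of $x$ when $u=U$. Up to a constant factor, $Y$ is the variation of this
field in the direction $Uf$.

\begin{lemma}\label{lem:identity}
Let $f\in C^\infty(\overline H)$ solve \eqref{eq:steklov}. Then
\[
 \divg(wMY)=w\tr(M^2)\ge c\,w|M|^2\quad\text{in }H,\qquad
 (MY)_n=0\quad\text{on }\Gamma .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the structure of $M$.}
Consider the symmetric matrix
\[
 N:=r^2D^2f+2\,\nabla f\otimes x+2\,x\otimes\nabla f-2\dot f\,I .
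\]
Since $\nabla P=D^2f\,x+2\nabla f$, we have $Nx=r^2\nabla P$. Hence
$AN=N+(p-2)\,x\otimes\nabla P$. On the other hand, differentiating $Y$ gives
\begin{align*}
 DY&=r^2D^2f+2\,\nabla f\otimes x
 +x\otimes\big((p-2)D^2f\,x+2(p-1)\nabla f\big)+\big((p-2)\dot f+pf\big)I\\
 &=N+(p-2)\,x\otimes\nabla P+pP\,I .
\end{align*}
So $M=AN$. It follows that
\begin{equation}\label{eq:structure}
 \tr(M^2)=|A^{1/2}NA^{1/2}|^2\ge c|M|^2,\qquad
 M^{\mathsf T}x=NAx=(p-1)r^2\nabla P .
\end{equation}

\smallskip
\noindent\emph{Step 2: the interior identity.}
We have $\nabla w=-(n+\alpha)wx/r^2$. So the equation in \eqref{eq:steklov} and
\eqref{eq:exponents} give
\[
 \divg(r^2A\nabla f)=(n+\alpha)\,x\cdot A\nabla f=(n-1)p\,\dot f .
\]
Therefore $\divg Y=npP$. This has two consequences: $\tr M=0$, and
\[
 \sum_i\partial_iM_{ij}=\partial_j\divg Y-p\,\partial_jP=(n-1)p\,\partial_jP .
\]
By \eqref{eq:structure} and \eqref{eq:exponents},
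\[
 \sum_iM_{ij}\,\partial_iw=-(n+\alpha)(p-1)\,w\,\partial_jP
 =-(n-1)p\,w\,\partial_jP .
\]
Thus $\sum_i\partial_i(wM_{ij})=0$ for each $j$, and
\[
 \divg(wMY)=w\sum_{i,j}M_{ij}\,\partial_iY_j=w\tr\big(M(M+pP\,I)\big)=w\tr(M^2).
\]

\smallskip
\noindent\emph{Step 3: the boundary.}
We have $(MY)_n=Y\cdot\nabla Y_n-pP\,Y_n$. On $\Gamma$ the function $Y_n$
vanishes and $Y$ is tangent to $\Gamma$, so both terms are zero.
\end{proof}

\subsection{Identification of the kernel}

\begin{proof}[End of the proof of Theorem~\ref{thm:nondeg}]
Let $f\in\cX_0$ with $\cQ[f]=0$. Multiply the identity of
Lemma~\ref{lem:identity} by $\chi_R^2$ and integrate by parts. There is no
boundary term, so
\[
 \int_Hw\chi_R^2|M|^2\le C\int_Hw\,\chi_R|M|\,|Y|\,|\nabla\chi_R| .
\]
By the Cauchy--Schwarz inequality and the bound $|Y|\le Cr(|f|+r|\nabla f|)$,
\[
 \int_Hw\chi_R^2|M|^2\le C\int_Hw|Y|^2|\nabla\chi_R|^2
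 \le C\int_{H\cap\{r>R\}}w\,(f^2+r^2|\nabla f|^2).
\]
The right side tends to $0$ as $R\to\infty$, so $M=0$.

By \eqref{eq:structure}, $P$ is constant. Hence $Y=pPx+b$ for some $b\in\R^n$,
and $b_n=-pP$ because $Y_n=0$ on $\Gamma$. The definition of $Y$ gives
$x\cdot Y=r^2\big((p-1)P+f\big)$. We conclude that
\[
 f=P+\frac{b\cdot x}{r^2}=\sum_{i=1}^nb_i\zeta_i .\qedhere
\]
\end{proof}

\section{Nonlinear spectral gap near the standard bubble}\label{sec:gap}

\begin{proposition}\label{prop:gap}
There are $c>0$ and $\eps_0\in(0,1]$, depending only on $n$ and $p$, with the
following property. If $g\in\cW$ satisfies \eqref{eq:orth} and $E[g]\le\eps_0$,
then $\cF[g]\ge c\,E[g]$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $g_k\in\cW$ satisfying \eqref{eq:orth} with
$1\ge\eps_k:=E[g_k]^{1/2}\to0$ and $0\le\cF[g_k]<\eps_k^2/k$. By \eqref{eq:GPhi}
and \eqref{eq:lower},
\begin{equation}\label{eq:contra}
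 c\le\frac1{\eps_k^2}\int_HwG(\D g_k)
 \le\frac p{q\alpha}\,\frac1{\eps_k^2}\int_\Gamma wB(g_k)+\frac1k .
\end{equation}
We will use Vitali's theorem in the following form. On a finite measure space, a
sequence that is bounded in $L^\kappa$ with $\kappa>1$, and converges almost
everywhere, converges in $L^1$.

\smallskip
\noindent\emph{Step 1: the limit function.}
Let $f_k:=g_k/\eps_k$. By \eqref{eq:rescale} and \eqref{eq:hardy}, both $f_k$ and
$\D f_k$ are bounded in $L^s(H;w)$. So $f_k$ is bounded in $W^{1,s}(H\cap B_R)$
for every $R>1$. By Rellich's theorem and the compactness of the trace, there is
a subsequence along which
\[
 f_k\to f\quad\text{a.e. in $H$ and a.e. on }\Gamma,\qquad
 \D f_k\rightharpoonup\D f\quad\text{in }L^s(H;w).
\]
Since $\eps_k^{-2}\Phi(g_k)\to f^2$ almost everywhere, \eqref{eq:hardy} and
Fatou's lemma give $\int_Hwf^2<\infty$. By \eqref{eq:rescale} and
\eqref{eq:higher}, $f_k$ is bounded in $L^{s\kappa}(\Gamma;w)$. Hence $f_k\to f$
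in $L^1(\Gamma;w)$, and $f$ satisfies \eqref{eq:orth}.

\smallskip
\noindent\emph{Step 2: the boundary term.}
We have $0\le B(t)\le C\Phi(t)$ for $|t|\le1$. So, by \eqref{eq:higher}, the
functions $\eps_k^{-2}B(g_k)\mathbf 1_{\{|g_k|\le1\}}$ are bounded in
$L^\kappa(\Gamma;w)$. They converge to $\frac{q(q-1)}2f^2$ almost everywhere,
and hence in $L^1(\Gamma;w)$. For $|t|>1$ we have $0\le B(t)\le C|t|^q$. So, by
\eqref{eq:large}, the set $\{|g_k|>1\}$ contributes
$O(\eps_k^{2q/p})=o(\eps_k^2)$ to $\int_\Gamma wB(g_k)$. Therefore
\begin{equation}\label{eq:boundary}
 \lim_{k\to\infty}\frac1{\eps_k^2}\int_\Gamma wB(g_k)
 =\frac{q(q-1)}2\int_\Gamma wf^2<\infty .
\end{equation}

\smallskip
\noindent\emph{Step 3: the interior term.}
Fix $L>0$ and let $Z:=\D f\,\mathbf 1_{\{|\D f|\le L\}}$. Write $G'$ for the
gradient of $G$ in $X$. By convexity,
\[
 \eps_k^{-2}G(\D g_k)\ge\eps_k^{-2}G(\eps_kZ)
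 +\eps_k^{-1}G'(\eps_kZ)\cdot(\D f_k-Z).
\]
Since $Z$ is bounded, $\eps_k^{-2}G(\eps_kZ)\to\frac p2AZ\cdot Z$ and
$\eps_k^{-1}G'(\eps_kZ)\to pAZ$, uniformly on $H$. Also
$\D f_k-Z\rightharpoonup\D f-Z$ in $L^s(H;w)$, and $AZ\cdot(\D f-Z)=0$
pointwise. We integrate against $w$, let $k\to\infty$, and then let
$L\to\infty$. This gives
\begin{equation}\label{eq:interior}
 \liminf_{k\to\infty}\frac1{\eps_k^2}\int_HwG(\D g_k)
 \ge\frac p2\int_Hw\,A\D f\cdot\D f .
\end{equation}

\smallskip
\noindent\emph{Step 4: the contradiction.}
Combining \eqref{eq:contra}, \eqref{eq:boundary} and \eqref{eq:interior}, we
find
\[
 \int_Hw\,A\D f\cdot\D f\le\frac{q-1}\alpha\int_\Gamma wf^2<\infty
 \qquad\text{and}\qquad\int_\Gamma wf^2>0 .
\]
Since $r|\nabla f|\le\alpha(|f|+|\D f|)$, it follows that $f\in\cX$ and
$\cQ[f]\le0$. By Theorem~\ref{thm:nondeg}, $f$ is a linear combination of the
$\zeta_i$. But then \eqref{eq:orth} gives $\int_\Gamma wf^2=0$, a contradiction.
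\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By a \emph{symmetry} we mean a composition of tangential translations,
norm-preserving dilations about points of $\Gamma$, and multiplications by
nonzero constants. Symmetries preserve $\defT$ and $\dT$, and they act
transitively on $\MT$. We quote the following result.

\begin{theorem}[{Lions \cite[Theorem~2.3]{Lions}}]\label{thm:lions}
Suppose that $\|u_k\|_q=1$ and $\|\nabla u_k\|_p\to\ST$. After suitable
tangential translations and norm-preserving dilations, a subsequence of $(u_k)$
converges strongly in $\dot W^{1,p}(H)$.
\end{theorem}

The limit is an extremal of \eqref{eq:trace}, so it lies in $\MT$. Consequently,
\begin{equation}\label{eq:qualitative}
 \defT(u_k)\to0\quad\Longrightarrow\quad\dT(u_k)\to0 .
\end{equation}
The next lemma provides the orthogonality conditions.

\begin{lemma}[Choice of the bubble]\label{lem:modulation}
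Let $\dT(u)<1/2$. After applying a symmetry to $u$, we have $u=U(1+g)$, where
$g\in\cW$ satisfies \eqref{eq:orth}, and
\[
 \big(1-2\dT(u)\big)\|\nabla u\|_p\le\|\nabla U\|_p .
\]
\end{lemma}

\begin{proof}
For $z_n<1$, define
\[
 F_u(z):=\int_\Gamma U_z^{q-1}u=(1-z_n)^{n/p}\int_\Gamma|x-z|^{-n}u,\qquad
 \|u\|_*:=\mu^{1/q-1}\sup_z|F_u(z)| .
\]
Since $\int_\Gamma U_z^q=\mu$ for all $z$, H\"older's inequality shows that the
seminorm $\|\cdot\|_*$ satisfies $\|u\|_*\le\|u\|_q$, with equality on $\MT$. So
for every $v\in\MT$,
\[
 \ST\|u\|_*\ge\ST\|v\|_q-\ST\|u-v\|_q\ge\|\nabla u\|_p-2\|\nabla(u-v)\|_p .
\]
Taking the infimum of $\|\nabla(u-v)\|_p$ over $v$, we obtain
\begin{equation}\label{eq:star}
 \ST\|u\|_*\ge\big(1-2\dT(u)\big)\|\nabla u\|_p>0 .
\end{equation}

The function $F_u$ is $C^1$. If the trace of $u$ is bounded and has compact
support, then $F_u(z)=O((1-z_n)^{n/p-1})$ uniformly in $z$, and
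$F_u(z)=O(|z|^{n/p-n})$ for large $|z|$. By density in $L^q(\Gamma)$ and
H\"older's inequality, for every $u$ we have $F_u(z)\to0$ as $z_n\to1$ or
$|z|\to\infty$. Hence $|F_u|$ attains its positive maximum. After a symmetry, the
maximum is attained at $z=0$ and $F_u(0)=\mu$.

Then $\ST\|u\|_*=\ST\mu^{1/q}=\|\nabla U\|_p$, so \eqref{eq:star} is the claimed
inequality. Write $u=U(1+g)$. The equation $F_u(0)=\mu$ reads $\int_\Gamma wg=0$.
The equation $\nabla F_u(0)=0$ reads $\int_\Gamma w\zeta_i(1+g)=0$ for all $i$.
Finally, differentiating $\int_\Gamma U_z^q=\mu$ gives $\int_\Gamma w\zeta_i=0$.
Thus \eqref{eq:orth} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d_0\in(0,1/4]$ be a constant to be fixed below. By \eqref{eq:qualitative},
there is $\delta_0>0$ such that $\defT(u)\le\delta_0$ implies $\dT(u)\le d_0$.
Bubbles can have arbitrarily small amplitude, so $\dT\le1$ always. Hence, if
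$\defT(u)>\delta_0$, then \eqref{eq:main} holds with $c=\delta_0$.

Suppose that $\defT(u)\le\delta_0$, and write $u=U(1+g)$ as in
Lemma~\ref{lem:modulation}. By \eqref{eq:GPhi} and \eqref{eq:expand},
\[
 0\le c\,E[g]\le\|\nabla u\|_p^p-\|\nabla U\|_p^p
 \le\big((1-2d_0)^{-p}-1\big)\|\nabla U\|_p^p .
\]
In particular, $\|\nabla U\|_p\le\|\nabla u\|_p\le2\|\nabla U\|_p$. We fix
$d_0=d_0(n,p)$ so small that the last display forces $E[g]\le\eps_0$. Then
\eqref{eq:distance} and Proposition~\ref{prop:gap} give
\[
 \dT(u)^m\le C\|\nabla(Ug)\|_p^m\le C\,E[g]\le C\,\cF[g].
\]
On the other hand, the mean value theorem gives
\[
 \alpha^p\cF[g]=\|\nabla u\|_p^p-\ST^p\|u\|_q^p
 \le p\,\|\nabla u\|_p^{p-1}\|u\|_q\,\defT(u)\le C\,\defT(u).
\]
This proves \eqref{eq:main}. The optimality of the exponent was proved in
Remark~\ref{rem:sharp}.
\end{proof}

\end{document}
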